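\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lam}{\Lambda}
\newcommand{\tht}{\theta}
\newcommand{\thin}{\theta_{\mathrm{in}}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ls}{\lesssim}
\newcommand{\D}{\mathcal{D}}
\newcommand{\no}[2]{\lVert#1\rVert_{#2}}
\newcommand{\wn}[2]{|\!|\!|#1|\!|\!|_{#2}}
\newcommand{\Bq}{\dot B^{\sigma}_{p,q}}
\newcommand{\Bi}{\dot B^{\sigma}_{p,\infty}}
\newcommand{\Bb}{\dot B^{\sigma+\beta}_{p,q}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
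\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Gevrey regularity for supercritical SQG by the Leibniz rule]
{Gevrey regularity of the supercritical SQG equation in critical Besov spaces by the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Biswas, Martinez and Silva that the supercritical surface quasi-geostrophic (SQG) equation has a Gevrey regular solution for initial data in a critical homogeneous Besov space, locally in time for large data and globally for small data. The earlier proofs apply the Gevrey operator to the equation and estimate the resulting bilinear Fourier multipliers. We instead measure each Littlewood--Paley block by a weighted sum of the $L^p$ norms of its derivatives, so that the Leibniz rule takes the place of the multiplier estimates. A single differential inequality then gives the bounds needed for both existence and Gevrey regularity, including the optimal Gevrey exponent.
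\end{abstract}

\maketitle

\section{Introduction}

This note concerns the dissipative surface quasi-geostrophic (SQG) equation on $\R^2$,
\begin{equation}\label{qg}
\begin{cases}
\partial_t\tht+u\cdot\nabla\tht+\Lam^\kap\tht=0,\\
u=R^\perp\tht:=(-R_2\tht,R_1\tht),\\
\tht(\cdot,0)=\thin.
\end{cases}
\end{equation}
Here $\tht$ is real-valued, $\Lam=(-\Delta)^{1/2}$, and $R_1,R_2$ are the Riesz transforms. The opposite sign convention for the transport term corresponds to replacing $\tht$ by $-\tht$.

The inviscid equation was proposed by Constantin, Majda and Tabak \cite{cmt} as a model for singularity formation in three-dimensional flows. With dissipation, smooth solutions are global in the subcritical case $\kap>1$ \cite{cw} and in the critical case $\kap=1$ \cite{cv,knv}. In the supercritical case $0<\kap<1$, which is the one treated here, the maximum principle does not control a scale-invariant norm. Local existence for large data and global existence for small data were proved in the critical Sobolev space by Miura \cite{miura}, and in critical Besov spaces by Chen, Miao and Zhang \cite{cmz} and by Hmidi and Keraani \cite{hk}. Dong and Li \cite{dl} showed that the solutions of \cite{cmz} are classical for positive times.

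Gevrey regularity has been studied by the method of Foias and Temam \cite{ft}, in which one estimates $e^{\gam\Lam^\al}\tht$. Biswas \cite{biswas} obtained every exponent $\al<\kap$ in the critical Sobolev space. Biswas, Martinez and Silva \cite{bms} extended this to $L^p$-based Besov spaces, and Li \cite{li} reached the endpoint $\al=\kap$. When $p\neq2$, the main work in \cite{bms,li} is to bound bilinear multipliers whose symbols contain the exponential of $\gam(|\xi+\zeta|^\al-|\xi|^\al-|\zeta|^\al)$.

We prove the theorem of \cite{bms} without applying the Gevrey operator to a product. Each dyadic block of $\tht$ is measured in the norm
\[
\sum_n\Big(\frac{(\eps t)^n}{n!}\Big)^{1/\kap}\no{\nabla^nf}{L^p}.
\]
This norm obeys the inequalities of H\"older, Young and Bernstein, so the usual $L^p$ energy estimate for a block can be repeated in it. Two new terms appear, one from the time derivative of the weight and one from commuting $\nabla^n$ with the transport. Both are bounded by the same sum with an extra factor $n$. That factor costs exactly $\kap$ derivatives (Lemma \ref{lem:leibniz}), so the dissipation absorbs both terms when $\eps$ is small.

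Several ingredients come from earlier work. Weighted sums of derivatives are a classical way to measure Gevrey regularity; see \cite{kv} for the Euler equations. The closest precedent we know is the ``infinite order energy functional'' of Biswas and Tadmor \cite{bt}, a time-weighted sum of $L^2$-based norms used to prove smoothing for dissipative equations, SQG among them. The energy estimate for blocks and the form of the smallness condition follow \cite{cmz}, and the use of a time-weighted supremum follows \cite{miura}. The gain of summability in the nonlinear term is familiar from the Navier--Stokes equations \cite{cp}. What we add is the use of the above norm block by block in $L^p$, together with Lemma \ref{lem:leibniz}. Apart from textbook facts, the only result used without proof is the classical local theory for $C_c^\infty$ data.

Section \ref{sect:notation} fixes the notation and Section \ref{sect:results} states the results. Three short lemmas are proved in Section \ref{sect:prelim} and one commutator estimate in Section \ref{sect:comm}. Section \ref{sect:proof} contains the proofs of the theorems.

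\section{Notation}\label{sect:notation}

Throughout, $0<\kap<1$ and $2\le p<\infty$, and we put
\[
\s:=1+\frac2p-\kap\in(1-\kap,2),\qquad \tau_j=\tau_j(t):=t2^{j\kap}.
\]
We write $\no{\cdot}{r}$ for the norm of $L^r(\R^2)$. The norm of a vector or tensor is the sum of the norms of its components. Unless stated otherwise, the constants $c,C>0$ and those implied by $\ls$ depend only on $p$ and $\kap$.

\subsection{Littlewood--Paley decomposition and related inequalities}
Fix a smooth radial function $\psi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\in\Z$ let
\[
S_j:=\psi(2^{-j}D),\qquad \Delta_j:=S_j-S_{j-1},\qquad f_j:=\Delta_jf .
\]
The block $f_j$ has spectrum in $A_j:=\{2^{j-1}\le|\xi|\le2^{j+1}\}$. If $f\in L^p$ has spectrum in $A_j$, Bernstein's inequalities \cite[Chapter 2]{bcd} state that
\begin{equation}\label{bern}
\no{\mu(D)f}{r}\le C_\mu2^{j(s+2/p-2/r)}\no{f}{p},\qquad 2^j\no{f}{p}\ls\no{\nabla f}{p},
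\end{equation}
where $p\le r\le\infty$ and the symbol $\mu$ is homogeneous of degree $s$ and smooth away from the origin.

\subsection{Besov spaces}\label{sect:besov}
As in \cite{bms}, $\dot B^s_{p,q}$ is the space of tempered distributions modulo polynomials for which
\[
\no{f}{\dot B^s_{p,q}}:=\big\lVert(2^{js}\no{f_j}{p})_{j\in\Z}\big\rVert_{\ell^q}<\infty .
\]
The inhomogeneous space $B^\s_{p,q}=L^p\cap\Bq$ is normed by $\no{S_0f}{p}+\no{f}{\Bq}$.

To make sense of the nonlinear term we need representatives. For $f\in\Bi$, \eqref{bern} gives $|f_j(x)-f_j(0)|\ls2^{-j(1-\kap)}\min(1,2^j|x|)\no{f}{\Bi}$. Hence the series
\begin{equation}\label{rep}
f(x)=\sum_{j}\big(f_j(x)-f_j(0)\big)
\end{equation}
converges locally uniformly, and $|f(x)|\ls|x|^{1-\kap}\no{f}{\Bi}$. We use this representative for $\tht$ and for $u$. A different choice of the additive constant in $u$ amounts to a time-dependent translation of the solution. If $\thin\in L^p$, we use the representatives in $L^p$ instead, so that $u$ is given by the usual Riesz transforms. In both cases \eqref{qg} is understood modulo polynomials, that is,
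\begin{equation}\label{weak}
\partial_t\tht_j+\Lam^\kap\tht_j+\Delta_j\dv(u\tht)=0,\qquad\tht_j(0)=\Delta_j\thin\qquad(j\in\Z).
\end{equation}

\subsection{Gevrey operator and related norms}
Let $G_\gam:=e^{\gam\Lam^\al}$, acting block by block. Given $\al,\be,\lam$, the space $X_T$ of \cite{bms} consists of those $\tht\in C((0,T];\Bb)$ for which
\[
\no{\tht}{X_T}:=\sup_{0<t\le T}t^{\be/\kap}\no{G_{\gam(t)}\tht(t)}{\Bb}<\infty,\qquad\gam(t):=\lam t^{\al/\kap}.
\]

We shall work with a different norm. For a word $I=(i_1,\dots,i_n)\in\{1,2\}^n$ put $|I|=n$ and $\partial_I=\partial_{i_1}\cdots\partial_{i_n}$, so that $\no{\nabla^nf}{r}=\sum_{|I|=n}\no{\partial_If}{r}$. Given $\eps>0$, $t\ge0$ and an integer $N\ge1$, let $\om_0:=1$ and $\om_n:=((\eps t)^n/n!)^{1/\kap}$, and define
\begin{equation}\label{norm}
\wn{f}{r}:=\sum_{n=0}^N\om_n\no{\nabla^nf}{r},\qquad \D(f):=\sum_{n=1}^Nn\,\om_n\no{\nabla^nf}{p}.
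\end{equation}
The truncation only serves to keep all quantities finite, and no constant will depend on $N$. Translations and Fourier multipliers commute with $\partial_I$. Therefore $\wn{\cdot}{r}$ is translation invariant, and Young's inequality and \eqref{bern} hold for it with unchanged constants.

\section{Main Results}\label{sect:results}

For $\thin\in\Bi$ and $0\le t\le\infty$ put
\[
d_j:=2^{j\s}\no{\Delta_j\thin}{p},\qquad\eta(t):=\sup_{j\in\Z}\,\min(1,\tau_j)^{\kap/2}d_j .
\]
The function $\eta$ is nondecreasing. Considering $j\le J$ and $j>J$ separately, one sees that
\begin{equation}\label{eta}
\eta(\infty)=\no{\thin}{\Bi},\qquad\lim_{t\to0^+}\eta(t)\le\limsup_{j\to+\infty}d_j .
\end{equation}

\begin{thm}\label{thm:main}
Let $2\le p<\infty$ and $0<\kap<1$. There are $\eta_*,\lam_*>0$ with the following property. Let $1\le q\le\infty$ and $\thin\in\Bq$. If $q=\infty$, assume also that $d_j\to0$ as $|j|\to\infty$. Then \eqref{qg} has a solution $\tht\in C([0,T^*);\Bq)$ for some $T^*>0$, and:
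\begin{enumerate}
\item[(i)] For all $0<\al<\kap$, $\be\ge0$, $\lam>0$ and $T<T^*$, we have $\tht\in X_T$ and
\begin{equation}\label{main}
\no{\tht}{X_T}\le C(p,\kap,\al,\be,\lam)\no{\thin}{\Bq}.
\end{equation}
The same is true for $\al=\kap$ if $\lam\le\lam_*$.
\item[(ii)] If $\no{\thin}{\Bq}\le\eta_*$, then $T^*=\infty$.
\item[(iii)] If $\thin\in L^p$, then $\tht\in C([0,T^*);B^\s_{p,q})$.
\end{enumerate}
For $q=\infty$ and without the assumption $d_j\to0$, a solution satisfying \eqref{main} still exists locally if $\limsup_{j\to+\infty}d_j<\eta_*$, and globally if $\no{\thin}{\Bi}\le\eta_*$.
\end{thm}

\begin{rmk}
The result of \cite[Theorem 1]{bms} is the case $\al<\kap$, $\be<\kap/2$. It is printed with continuity in $B^\s_{p,q}$, with no extra condition for $q=\infty$, and with no lower bound on $\be$. Theorem \ref{thm:main} covers every case in which that statement can hold, for the following reasons.

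Continuity in $B^\s_{p,q}$ requires $\thin\in L^p$, and then $d_j\to0$ as $j\to-\infty$. Next, if $\tht(t)\in\dot B^{\s+\be}_{p,\infty}$ for some $\be>0$, then $\limsup_{j\to+\infty}d_j\le\no{\tht(t)-\thin}{\Bi}$. So continuity at $t=0$, even in the homogeneous norm, forces $d_j\to0$ as $j\to+\infty$. This fails for $\thin=|x|^{1-\kap}\in\Bi$, where $d_j$ is a positive constant. The proof in \cite{bms} approximates $\thin$ by Schwartz functions, and so uses our condition on $d_j$ tacitly. Finally, if $\be<0$ then $t^{\be/\kap}\to\infty$ as $t\to0$, and \eqref{main} fails for every nonzero datum.

The endpoint $\al=\kap$ is due to Li \cite{li}. For inhomogeneous data and $q<\infty$ he also obtains the value $\lam=1/2$, the range $1\le p<2$, and uniqueness, none of which we address.
\end{rmk}

Theorem \ref{thm:main} follows from a bound on each block, in which $q,\al,\be,\lam$ play no role.

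\begin{thm}\label{thm:block}
There are $\eta_*\in(0,1]$ and $\de>0$, depending only on $p$ and $\kap$, with the following property. Let $\thin\in\Bi$ and $0<T^*\le\infty$, and suppose that $\eta(T^*)\le\eta_*$. Then \eqref{qg} has a solution on $[0,T^*)$ such that, for every $j$, $\tht_j\in C([0,T^*);L^p)$ and
\begin{equation}\label{block}
2^{j\s}\no{\tht_j(t)}{p}\ls e^{-\de\tau_j}\big(d_j+\eta(t)^2\tau_j^{1-\kap}\big).
\end{equation}
If $\thin\in L^p$, then also $S_0\tht\in C([0,T^*);L^p)$.
\end{thm}

\section{Preliminary estimates}\label{sect:prelim}

The first lemma is the known lower bound for the dissipation \cite{cmz,li13}. The proof below adapts to $L^p$ an argument given for $p=\infty$ in \cite[Lemma 2.1]{li}.

\begin{lem}\label{lem:diss}
There is $c_0>0$ such that every real $f\in L^p$ with spectrum in $A_j$ satisfies
\[
\int|f|^{p-2}f\,\Lam^\kap f\,dx\ge c_02^{j\kap}\no{f}{p}^p .
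\]
\end{lem}

\begin{proof}
By H\"older's inequality,
\[
Q(y):=\int|f(x)|^{p-2}f(x)\big(f(x)-f(x-y)\big)\,dx\ge0 .
\]
The kernel $K$ of $S_{j-3}$ satisfies $\int K=1$, $K*f=0$ and $|K(y)|\ls2^{-j\kap}|y|^{-2-\kap}$. Hence
\[
\no{f}{p}^p=\int K(y)Q(y)\,dy\ls2^{-j\kap}\int\frac{Q(y)}{|y|^{2+\kap}}\,dy .
\]
It remains to recall that $\Lam^\kap f=c_\kap\int(f-f(\cdot-y))|y|^{-2-\kap}dy$ with $c_\kap>0$. This integral converges absolutely in $L^p$ because $\kap<1$.
\end{proof}

The next lemma replaces the multiplier estimates of \cite{bms,li}.

\begin{lem}\label{lem:leibniz}
For smooth functions $f,g$ and a smooth vector field $v$,
\begin{gather}
\wn{fg}{p}\le\wn{f}{\infty}\wn{g}{p},\label{prod}\\
\sum_{|I|\le N}\om_{|I|}\no{[\partial_I,v\cdot\nabla]f}{p}\le\wn{\nabla v}{\infty}\,\D(f),\label{leib}\\
\D(f)\le\eps t\,\wn{\nabla f}{p}^\kap\,\wn{f}{p}^{1-\kap}.\label{interp}
\end{gather}
\end{lem}

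\begin{proof}
Since $\kap<1$,
\begin{equation}\label{binom}
\binom nk\om_n=\binom nk^{1-1/\kap}\om_k\om_{n-k}\le\om_k\om_{n-k}.
\end{equation}
The Leibniz rule, summed over all words of length $n$, gives
\[
\no{\nabla^n(fg)}{p}\le\sum_{k=0}^n\binom nk\no{\nabla^kf}{\infty}\no{\nabla^{n-k}g}{p},
\]
and \eqref{prod} follows from \eqref{binom}.

In the commutator the term $k=0$ is absent. Writing $l=n-k+1$, we get
\[
\sum_{|I|=n}\no{[\partial_I,v\cdot\nabla]f}{p}\le\sum_{k=1}^n\binom nk\no{\nabla^kv}{\infty}\no{\nabla^lf}{p}.
\]
By \eqref{binom},
\[
\binom nk\om_n=\frac lk\binom n{k-1}\om_n\le\om_{k-1}\cdot l\,\om_l .
\]
Summing over $1\le k,l\le N$ proves \eqref{leib}.

Finally, $n^{1/\kap}\om_n=(\eps t)^{1/\kap}\om_{n-1}$. With $b_n:=\om_n\no{\nabla^nf}{p}$ this gives $\sum n^{1/\kap}b_n\le(\eps t)^{1/\kap}\wn{\nabla f}{p}$. Then \eqref{interp} is H\"older's inequality $\sum nb_n\le(\sum n^{1/\kap}b_n)^\kap(\sum b_n)^{1-\kap}$.
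\end{proof}

The last lemma compares the norm \eqref{norm} with the Gevrey operator on a single block.

\begin{lem}\label{lem:convert}
If $f\in L^p$ has spectrum in $A_j$, then
\[
e^{c\eps\tau_j}\no{f}{p}\ls\sup_N\wn{f}{p},\qquad\no{G_\gam f}{p}\le e^{C_\al\gam2^{j\al}}\no{f}{p}.
\]
\end{lem}

\begin{proof}
Iterating the second inequality in \eqref{bern} gives $\no{\nabla^nf}{p}\ge(c_12^j)^n\no{f}{p}$. Hence $\om_n\no{\nabla^nf}{p}\ge(z^n/n!)^{1/\kap}\no{f}{p}$ with $z=c_1^\kap\eps\tau_j$. The first claim follows, since $e^{z/2}=\sum_n2^{-n}z^n/n!\le2\sup_nz^n/n!$. Iterating the first inequality in \eqref{bern} gives $\no{\Lam^{n\al}f}{p}\le(C_\al2^{j\al})^n\no{f}{p}$, and summing the exponential series proves the second claim.
\end{proof}

\section{Commutator estimate}\label{sect:comm}

In this section $\tht\in\bigcap_sH^s$ and $u=R^\perp\tht$. Put
\[
a_j:=2^{j\s}\wn{\tht_j}{p},\qquad V_k:=\sum_{l\le k}2^{l\kap}a_l .
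\]
Since $1+2/p=\s+\kap$, \eqref{bern} gives
\begin{equation}\label{lip}
\wn{\nabla S_ku}{\infty}+\wn{\nabla S_k\tht}{\infty}\ls V_k .
\end{equation}
The following is the standard paraproduct estimate, written in the norm \eqref{norm}.

\begin{lem}\label{lem:comm}
Let $F_j:=S_{j-3}u\cdot\nabla\tht_j-\Delta_j(u\cdot\nabla\tht)$. Then
\[
2^{j\s}\wn{F_j}{p}\ls\sum_{k\ge j-2}2^{(j-k)\s}a_kV_{k+4}.
\]
\end{lem}

\begin{proof}
Write $v=S_{j-3}u$, so that $u=v+\sum_{k\ge j-2}u_k$. Discarding the terms that vanish because of their spectra, we have
\[
-F_j=\sum_{|k-j|\le2}[\Delta_j,v\cdot\nabla]\tht_k+\sum_{k\ge j-2}\Delta_j(u_k\cdot\nabla S_{k+4}\tht).
\]
By \eqref{prod}, \eqref{bern} and \eqref{lip}, the $k$-th term of the second sum has norm $\ls\wn{\tht_k}{p}V_{k+4}$. For the first sum, let $K_j$ be the kernel of $\Delta_j$. Then
\[
[\Delta_j,v\cdot\nabla]\tht_k=\int K_j(y)\big(v(\cdot-y)-v\big)\cdot\nabla\tht_k(\cdot-y)\,dy .
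\]
We have $\wn{v(\cdot-y)-v}{\infty}\le|y|\,\wn{\nabla v}{\infty}$ and $\int|y||K_j(y)|\,dy\ls2^{-j}$. So by \eqref{prod} this term has norm $\ls2^{-j}V_{j-3}\wn{\nabla\tht_k}{p}\ls\wn{\tht_k}{p}V_{k+4}$ as well.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:block}}\label{sect:proof}

\subsection{Part I: Approximating sequence}
Let $\thin\in\Bi$. The function $(S_m-S_{-m})\thin$ is a finite sum of blocks, so it lies in $W^{2,p}$. Choose $\thin^m\in C_c^\infty$ within distance $1/m$ of it in $W^{2,p}$. Since $0<\s<2$, we have $2^{j\s}\no{f_j}{p}\ls\no{f}{W^{2,p}}$ for all $j$. Hence the quantities $d_j^m,\eta^m$ attached to $\thin^m$ satisfy
\begin{equation}\label{data}
d_j^m\ls d_j+1/m,\qquad\eta^m(t)\ls\eta(t)+1/m,
\end{equation}
and $\Delta_j\thin^m\to\Delta_j\thin$ in $L^p$ for each $j$.

Let $\tht^m$ be the solution with datum $\thin^m$ given by the following classical fact. \emph{For a datum in $C_c^\infty$, \eqref{qg} has a solution which belongs to $C^1([0,T_{\max});H^s)$ for all $s$, where $T_{\max}>0$. If $T_{\max}<\infty$, then $\no{\nabla u}{\infty}+\no{\nabla\tht}{\infty}$ is unbounded as $t\uparrow T_{\max}$.} This is local well-posedness in $H^s$ for $s>2$ (see \cite{ju}), combined with the Kato--Ponce \cite{kp} energy inequality $\frac d{dt}\no{\tht}{H^s}\le C_s(\no{\nabla u}{\infty}+\no{\nabla\tht}{\infty})\no{\tht}{H^s}$.

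\subsection{Part II: A priori bounds}

\begin{prop}\label{prop:apriori}
There are $\eta_0,\de>0$ such that, if $\thin\in C_c^\infty$ and $\eta(T^*)\le\eta_0$, then $T_{\max}\ge T^*$. Moreover, for $0<t<T^*$ the solution satisfies \eqref{block} and $\no{F_j(t)}{p}\le C(j,p,\kap)\,t^{-\kap}$.
\end{prop}

\begin{proof}
Fix $j$ and put $v=S_{j-3}u$. Then $\partial_t\tht_j+v\cdot\nabla\tht_j+\Lam^\kap\tht_j=F_j$, so $g=\partial_I\tht_j$ solves
\[
\partial_tg+v\cdot\nabla g+\Lam^\kap g=\partial_IF_j-[\partial_I,v\cdot\nabla]\tht_j .
\]
Multiply by $|g|^{p-2}g$ and integrate. By $\dv v=0$ and Lemma \ref{lem:diss}, the locally Lipschitz function $\no{g}{p}$ satisfies, for almost every $t$,
\[
\frac d{dt}\no{g}{p}+c_02^{j\kap}\no{g}{p}\le\no{\partial_IF_j}{p}+\no{[\partial_I,v\cdot\nabla]\tht_j}{p}.
\]
Now multiply by $\om_{|I|}$ and sum over $|I|\le N$. Using $\frac d{dt}\om_n=\frac n{\kap t}\om_n$ and \eqref{leib}, we obtain
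\[
\frac d{dt}\wn{\tht_j}{p}+c_02^{j\kap}\wn{\tht_j}{p}\le\Big(\frac1{\kap t}+\wn{\nabla v}{\infty}\Big)\D(\tht_j)+\wn{F_j}{p}.
\]
By \eqref{interp} and \eqref{bern}, $\D(\tht_j)\ls\eps t2^{j\kap}\wn{\tht_j}{p}$. With \eqref{lip}, this gives
\begin{equation}\label{ode}
\frac{da_j}{dt}+c_02^{j\kap}a_j\le C\eps(1+tV_j)2^{j\kap}a_j+2^{j\s}\wn{F_j}{p},\qquad a_j(0)=d_j,
\end{equation}
where $C$ is independent of $\eps$ and $N$.

To close this system, define for $T<\min(T^*,T_{\max})$
\[
M=M(T):=\sup_{0\le t\le T}\ \sup_{j\in\Z}\ \tau_j^{\kap/2}(1+\tau_j)\,a_j(t).
\]
Since $N$ is finite and $\tht$ is continuous in time in every $H^s$, the function $M$ is finite and continuous, and $M(0)=0$. Suppose that $M(T)\le1$, and let $0<t\le T$. Summing geometric series gives
\begin{equation}\label{V}
tV_k=\sum_{l\le k}\tau_la_l\le M\sum_{l\le k}\frac{\tau_l^{1-\kap/2}}{1+\tau_l}\ls M\min\big(1,\tau_k^{1-\kap/2}\big).
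\end{equation}
In particular $tV_j\ls1$. We can therefore fix $\eps=\eps(p,\kap)$ so small that the first term on the right of \eqref{ode} is at most $\frac12c_02^{j\kap}a_j$. For the second term, Lemma \ref{lem:comm}, \eqref{V} and the inequality $\s>\kap(1-\kap)$ give
\begin{equation}\label{F}
2^{j\s}\wn{F_j}{p}\ls\frac{M^2}t\sum_{k\ge j-2}2^{(j-k)\s}\frac{\tau_k^{1-\kap}}{1+\tau_k}\ls M^22^{j\kap}\frac{\tau_j^{-\kap}}{1+\tau_j}.
\end{equation}
Integrating \eqref{ode}, with $c=c_0/2$, we find
\begin{equation}\label{duhamel}
\begin{split}
a_j(t)&\le e^{-c\tau_j}d_j+CM^2\int_0^{\tau_j}e^{-c(\tau_j-r)}\frac{r^{-\kap}}{1+r}\,dr\\
&\ls e^{-c\tau_j}d_j+M^2\frac{\tau_j^{1-\kap}}{(1+\tau_j)^2},
\end{split}
\end{equation}
where the integral was split at $r=\tau_j/2$. Multiply by $\tau_j^{\kap/2}(1+\tau_j)$ and take the supremum. We conclude that, for some $C_1\ge1$,
\[
M(T)\le1\quad\Longrightarrow\quad M(T)\le C_1\eta(T)+C_1M(T)^2 .
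\]

Take $\eta_0=1/(8C_1^2)$. Then $M(T)\le1/(2C_1)$ implies $M(T)\le2C_1\eta(T)\le1/(4C_1)$. By continuity, $M(T)\le2C_1\eta(T)$ for all $T<\min(T^*,T_{\max})$. Now \eqref{lip} and \eqref{V} give $\no{\nabla u}{\infty}+\no{\nabla\tht}{\infty}\ls1/t$, so $T_{\max}\ge T^*$. The bound on $F_j$ follows from \eqref{F}. Finally, \eqref{duhamel} with $T=t$ gives $a_j(t)\ls d_j+\eta(t)^2\tau_j^{1-\kap}$ uniformly in $N$, and Lemma \ref{lem:convert} turns this into \eqref{block}.
\end{proof}

\subsection{Part III: Passage to the limit}
We now prove Theorem \ref{thm:block}. By \eqref{data}, if $\eta_*$ is small then Proposition \ref{prop:apriori} applies to $\tht^m$ for all large $m$. In this part, constants may depend on $\thin$ but not on $m$.

We first normalize $\tht^m$ and $u^m$ as in \eqref{rep}. Let $Y$ solve $Y'=u^m(Y,t)$ with $Y(0)=0$, and replace each $f\in\{\tht^m,u^m\}$ by $f(x+Y(t),t)-f(Y(t),t)$. The new pair satisfies \eqref{weak} with datum $\thin^m$. Its blocks are translates of the old ones, so \eqref{block} still holds for it. In particular,
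\[
\no{\tht_j^m}{\infty}+\no{u_j^m}{\infty}\ls2^{-j(1-\kap)},\qquad|\tht^m|+|u^m|\ls|x|^{1-\kap}.
\]
By \eqref{bern} and \eqref{weak}, for each $j$ the first derivatives of $\tht_j^m$ in $x$ and $t$ are bounded on compact sets, uniformly in $m$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence every $\tht_j^m$ converges locally uniformly on $\R^2\times[0,T^*)$. So do $u_j^m$, $\nabla\tht_j^m$ and $\Lam^\kap\tht_j^m$, which are convolutions of $\tht_j^m$ with fixed Schwartz functions. The series \eqref{rep} converge uniformly in $m$, so $\tht^m$ and $u^m$ converge locally uniformly to some $\tht$ and $u$. By dominated convergence, the blocks of $\tht$ and $u$ are the limits of the blocks, and $\Delta_j\dv(u^m\tht^m)\to\Delta_j\dv(u\tht)$ locally uniformly. Hence $u=R^\perp\tht$, $\partial_t\tht_j^m\to\partial_t\tht_j$ locally uniformly, and \eqref{weak} holds. Fatou's lemma and \eqref{data} give \eqref{block}.

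Next we show that $\tht_j$ is continuous in $L^p$. Put
\[
v:=u-\sum_{k\ge j-2}u_k,\qquad h:=\partial_t\tht_j+v\cdot\nabla\tht_j .
\]
The same expression $h^m$, formed from $\tht^m$, is a translate of $F_j^m-\Lam^\kap\tht_j^m$ and converges pointwise to $h$. By Proposition \ref{prop:apriori} and Fatou's lemma, $\no{h(t)}{p}\le C_j(1+t^{-\kap})$, which is locally integrable on $[0,T^*)$. The field $v$ is continuous and divergence free, and $\no{\nabla v}{\infty}\ls2^{j\kap}$. Its flow $\Phi_t$ therefore preserves measure, and
\[
\tht_j(t)\circ\Phi_t=\tht_j(0)+\int_0^th(s)\circ\Phi_s\,ds
\]
is continuous in $L^p$. The isometries $f\mapsto f\circ\Phi_t^{-1}$ of $L^p$ are strongly continuous in $t$, as one checks on $C_c(\R^2)$. Thus $\tht_j\in C([0,T^*);L^p)$.

If $\thin\in L^p$, we omit the normalization. The maximum principle, which follows from $Q\ge0$ in the proof of Lemma \ref{lem:diss}, gives $\no{\tht^m(t)}{p}\le\no{\thin^m}{p}\ls1$. Hence
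\[
\no{\tht_j^m}{\infty}+\no{u_j^m}{\infty}\ls\min\big(2^{2j/p},2^{-j(1-\kap)}\big),
\]
and the argument above applies with $\sum_jf_j$ in place of \eqref{rep}. Now $\tht$ is bounded in $L^p$ and $u$ is bounded in $L^\infty$, so \eqref{weak} gives $\no{\partial_t\tht_j}{p}\ls2^{j\kap}$ for $j\le0$. Summing over $j\le0$ shows that $S_0\tht$ is Lipschitz in time with values in $L^p$. This proves Theorem \ref{thm:block}.\qed

\subsection{Part IV: Proof of Theorem \ref{thm:main}}
By \eqref{eta}, in every case of the theorem there is $T^*>0$ with $\eta(T^*)\le\eta_*$, and we may take $T^*=\infty$ if $\no{\thin}{\Bq}\le\eta_*$. Let $\tht$ be the solution given by Theorem \ref{thm:block}. Constants may now depend on $\al,\be,\lam$. By Lemma \ref{lem:convert} and \eqref{block},
\begin{align*}
t^{\be/\kap}2^{j(\s+\be)}\no{G_{\gam(t)}\tht_j(t)}{p}
&\ls\tau_j^{\be/\kap}\,e^{C_\al\lam\tau_j^{\al/\kap}-\de\tau_j}\big(d_j+\eta(t)^2\tau_j^{1-\kap}\big)\\
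&\ls d_j+\eta(t)^2\tau_j^{1-\kap}e^{-\de\tau_j/4},
\end{align*}
provided that either $\al<\kap$, or $\al=\kap$ and $\lam\le\lam_*:=\de/(2C_\kap)$. The sum $\sum_j\tau_j^{1-\kap}e^{-\de\tau_j/4}$ is bounded uniformly in $t$, and $\eta(t)^2\le\eta(t)\le\no{\thin}{\Bq}$. Taking the $\ell^q$ norm proves \eqref{main}.

It remains to prove continuity in time when $q<\infty$, or when $q=\infty$ and $d_j\to0$ as $|j|\to\infty$. In both cases $\no{d}{\ell^q(|j|>J)}\to0$ as $J\to\infty$, and $\eta(t)\to0$ as $t\to0$. On a compact subinterval of $(0,T^*)$, \eqref{block} shows that the blocks with $|j|>J$ contribute uniformly little to the $\Bb$ norm when $J$ is large. Each of the other blocks is continuous in $L^p$, so $\tht\in C((0,T^*);\Bb)$ for every $\be\ge0$. At $t=0$, \eqref{block} gives
\[
\no{\tht(t)-\thin}{\Bq}\ls\sum_{|j|\le J}2^{j\s}\no{\tht_j(t)-\tht_j(0)}{p}+\no{d}{\ell^q(|j|>J)}+\eta(t)^2 .
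\]
Letting $t\to0$ and then $J\to\infty$ shows that $\tht\in C([0,T^*);\Bq)$. Part (iii) follows from this and the continuity of $S_0\tht$ in $L^p$.\qed

\end{document}
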